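# Monomial Positivity of Hadamard Products for Three-Column and Hook Shapes, using the Bessel Addition Formula

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\Phi$ be the homomorphism of symmetric functions with $\Phi(e_n)=e_n(x)e_n(y)$. Stanley's strengthening of a conjecture of Sokal predicts that $\Phi(m_\lambda)$ is monomial positive for every partition $\lambda$. We prove this for all $\lambda$ with at most three columns and for all hooks, in every degree and for any number of alphabets. For arbitrary $\lambda$, we give a subtraction-free formula for the coefficient of $m_\alpha(x)m_\beta(y)$ whenever $\alpha$ and $\beta$ have no part in $\{2,\dots,\lambda_1-2\}$, and we determine exactly when this coefficient vanishes.

The method passes to dual variables, where the addition formula for Bessel functions splits the problem into $2\times2$ nonnegative transfer matrices. The two conjectures are not settled here in general.

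## 1. Introduction

A classical theorem of Maló [Mal] says that if two real polynomials have only negative zeros, then so does their coefficientwise (Hadamard) product. By the theorem of Aissen, Schoenberg and Whitney [ASW], every minor of the Toeplitz matrix
$$\big(e_{j-i}(x)\,e_{j-i}(y)\big)_{i,j\ge0}$$
is therefore nonnegative when $x$ and $y$ are. Sokal [So] conjectured that these minors have nonnegative coefficients as polynomials in $x$ and $y$.

Stanley restated the question in terms of the homomorphism $\Phi$ with $\Phi(e_n)=e_n(x)e_n(y)$. The minors are the images under $\Phi$ of skew Schur functions, and the stronger conjecture asks that $\Phi(m_\lambda)$ be monomial positive; see [KO, Sections 4.1 and 5]. A proof of Sokal's conjecture was announced in [KO]. The later paper of Angarone, Kim, Oh and Soskin [AKOS] treats it as open and proves it for ribbon-like skew shapes. Results on skew Schur functions do not control the individual $m_\lambda$, which are the extreme rays of the monomial positive cone.

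Our main result is the stronger conjecture for all shapes with at most three columns, together with the exact support of $\Phi(m_\lambda)$. It comes from a formula that holds for any number of columns under a restriction on $\alpha$ and $\beta$. We also prove the conjecture for hooks. **This is a partial solution.** The first coefficients not covered have $\lambda_1=4$, with $\lambda$ not a hook and with a part equal to $2$ in $\alpha$ or $\beta$.

The proof has three ingredients: (1) the dual Cauchy identity, used as in Stanley's work on chromatic symmetric functions [St98], which turns the problem into one of $e$-positivity; (2) Graf's addition formula; and (3) the reality of the zeros of Bessel functions. Each is classical. We do not know of an earlier application of the last two to this problem.

Similar positivity questions are studied for $(3+1)$-free posets [Hi] and for networks on a cylinder [Py]. The polynomial $e_n(x)e_n(y)$ enumerates chains in the strict product order on $\mathbb N^2$. That order is not $(3+1)$-free, so Hikita's theorem does not apply. Example 3 below shows that real-rootedness by itself is not enough either.

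For hooks we count acyclic orientations with a binomial weight. The same weight occurs for unit interval graphs in McNulty's work [McN, Theorem 1.6].

## 2. Preliminaries and Notations

### 2.1 Symmetric Functions

We follow [Mac, Chapter I]. Let $\Lambda$ be the ring of symmetric functions. We write $\lambda'$ for the conjugate partition and $\trianglerighteq$ for the dominance order. This order is a lattice on the partitions of $n$, and conjugation reverses it. The number of columns of $\lambda$ is $\lambda_1$.

Let $u=(u_1,\dots,u_L)$. The dual Cauchy identity is
$$\sum_{\lambda:\ \lambda_1\le L}m_\lambda(x)\,e_\lambda(u)=\prod_{c=1}^L\sum_{j\ge0}e_j(x)\,u_c^j. \tag{1}$$
It holds in $\Lambda[[u]]$, so any ring homomorphism may be applied to the $x$ variables. The polynomials $e_1(u),\dots,e_L(u)$ are algebraically independent.

Write $e_\alpha=\sum_\gamma M_{\alpha\gamma}m_\gamma$. Then $M_{\alpha\gamma}$ counts $0$–$1$ matrices with row sums $\alpha$ and column sums $\gamma$. The Gale–Ryser theorem gives
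$$M_{\alpha\gamma}>0\iff\gamma\trianglelefteq\alpha',\qquad\text{and}\qquad M_{\alpha\alpha'}=1. \tag{2}$$

### 2.2 The Hadamard Homomorphism

For alphabets $x^{(1)},\dots,x^{(k)}$, let $\Phi_k$ be the ring homomorphism on $\Lambda$ defined by
$$\Phi_k(e_n)=e_n(x^{(1)})\cdots e_n(x^{(k)}).$$
Put $\Phi=\Phi_2$, and define integers $c^\lambda_{\alpha\beta}=c^\lambda_{\beta\alpha}$, for $|\alpha|=|\beta|=|\lambda|$, by
$$\Phi(m_\lambda)=\sum_{\alpha,\beta}c^\lambda_{\alpha\beta}\,m_\alpha(x)\,m_\beta(y).$$

For Laurent polynomials in any number of variables, $\odot$ denotes the coefficientwise product:
$$\Big(\sum_\gamma f_\gamma u^\gamma\Big)\odot\Big(\sum_\gamma g_\gamma u^\gamma\Big)=\sum_\gamma f_\gamma g_\gamma u^\gamma.$$

### 2.3 Bessel Functions

For an integer $d\ge0$, set
$$G_d(z)=\sum_{n\ge0}\frac{z^n}{n!\,(n+d)!}.$$
The Bessel function $J_d$ has only real zeros. Let $j_{d,1}<j_{d,2}<\cdots$ be the positive ones. Its product expansion [Wa, §§15.25, 15.41] reads
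$$d!\,G_d(z)=\prod_{m\ge1}(1+w_{d,m}z),\qquad w_{d,m}=4/j_{d,m}^2>0. \tag{3}$$
The sequence $w_d=(w_{d,m})_{m\geq 1}$ is infinite and summable. Hence
$$b^{(d)}_\nu:=m_\nu(w_d)>0\quad\text{for every partition }\nu. \tag{4}$$
These numbers are rational, because $e_n(w_d)=d!/(n!\,(n+d)!)$.

## 3. Main Results

We first define the polynomials that enter the formula.

**Definition 3.1.** Fix $L\ge3$. Let $E_1,\dots,E_L$ and $s,t,\sigma,\tau,w$ be indeterminates. Put $E_0=1$ and $E_\lambda=\prod_iE_{\lambda_i}$. Let $T_0=1$ and
$$T_n=\operatorname{tr}\begin{pmatrix}1+wst&1\\ w\sigma\tau&w\sigma\tau\end{pmatrix}^{\!n}\qquad(n\ge1).$$
Define $\kappa_0=1,\kappa_1,\dots,\kappa_L$ and $\mathcal A$ by
$$\sum_{k=0}^L\kappa_kw^k=\frac1{E_L}\sum_{0\le j\le i\le L}(wt\tau)^{L-i}(ws\sigma)^j\,T_{i-j}\,E_iE_j,\qquad \mathcal A=\sum_{i=0}^Ls^i\tau^{L-i}E_i. \tag{5}$$
Write $\kappa_\nu=\prod_i\kappa_{\nu_i}$.

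All of these have nonnegative coefficients, and $\kappa_k$ is homogeneous of degree $2k$ in $s,t,\sigma,\tau$.

**Theorem 3.2.** *Let $L\ge3$, and let $\alpha,\beta$ be partitions of $n$ with all parts in $\{1,L-1,L\}$. After exchanging them if necessary, write*
$$\alpha=\big(L^{J-p},(L-1)^p,1^a\big),\qquad\beta=\big(L^{J+d-r},(L-1)^r,1^b\big),\qquad d\ge0.$$
*Then*
$$\sum_{\lambda\vdash n,\ \lambda_1\le L}c^\lambda_{\alpha\beta}E_\lambda=\frac{a!\,p!\,b!\,r!}{(d!)^L}\,\big[s^at^p\sigma^b\tau^r\big]\ E_L^J\,\mathcal A^d\sum_{\nu:\ \nu_1\le L}b_\nu^{(d)}\kappa_\nu. \tag{6}$$
*In particular, $c^\lambda_{\alpha\beta}\ge0$ whenever $\lambda_1\le L$. For such $\lambda$, the coefficient is strictly positive if and only if $\lambda\trianglerighteq\alpha$ and $\lambda\trianglerighteq\beta$.*

For $L=3$, the hypothesis allows every partition with parts at most $3$. This gives the whole three-column case.

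**Corollary 3.3.** *Let $\lambda_1\le3$ and $k\ge2$. Then $\Phi_k(m_\lambda)$ is monomial positive. The coefficient of $m_{\alpha^{(1)}}(x^{(1)})\cdots m_{\alpha^{(k)}}(x^{(k)})$ in it is positive if and only if $\lambda\trianglerighteq\alpha^{(i)}$ for all $i$.*

**Remark 1.** By linearity, $\Phi_k(f)$ is monomial positive for every monomial positive $f$ of degree at most $3$ in each variable. This includes all skew Schur functions with at most three columns.

**Remark 2.** By Proposition 4.1 below, the corollary is also a product formula with nonnegative integer coefficients for the numbers of $0$–$1$ matrices with three columns:
$$M_{\alpha\gamma}M_{\beta\gamma}=\sum_{\lambda_1\le3}c^\lambda_{\alpha\beta}M_{\lambda\gamma}\qquad(\ell(\gamma)\le3).$$

For hooks there is no bound on the number of columns and no restriction on the monomials.

**Theorem 3.4.** *For all $a\ge1$, $h\ge0$ and $k\ge2$, the function $\Phi_k(m_{(a,1^h)})$ is monomial positive.*

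The following examples have $L=3$. The direct checks use Proposition 4.1.

**Example 1.** Take $\alpha=\beta=(2,1)$, so that $J=a=p=b=r=1$ and $d=0$. We have $b^{(0)}_{(1,1)}=\frac14$ and $b^{(0)}_{(2)}=\frac12$. The coefficients of $st\sigma\tau$ in $\kappa_1^2$ and $\kappa_2$ are $2E_1E_2/E_3+18$ and $E_1E_2/E_3+3$. Thus (6) gives $E_2E_1+6E_3$. Directly,
$$e_{21}\odot e_{21}=m_{21}+9m_{111}=e_{21}+6e_3.$$

**Example 2.** Take $\alpha=(3,1,1,1)$ and $\beta=(2,2,2)$, so that $J=1$, $d=2$, $a=r=3$ and $p=b=0$. Formula (6) gives
$$\tfrac{36}{8}\,[s^3\tau^3]\,E_3\mathcal A^2=9E_3E_2E_1+9E_3^2.$$
Directly, in three variables, $e_\alpha\odot e_\beta=9m_{321}+36m_{222}=9e_{321}+9e_{33}$.

**Example 3.** The product $e_n\mapsto n!\,e_n(x)e_n(y)$ also preserves real-rootedness, by Schur's composition theorem. For this product, the coefficient of $m_\gamma$ in Example 2 is multiplied by $\prod_c\gamma_c!$. The result is
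$$108\,m_{321}+288\,m_{222}=108\,e_{321}-36\,e_{33}.$$
So the analogue of Corollary 3.3 fails for it at $\lambda=(3,3)$.

## 4. Algebraic Framework

We work with formal power series in $s,t,\sigma,\tau$ whose coefficients are Laurent polynomials, either in one variable $v$ or in $u_1,\dots,u_L$. The product $\odot$ is extended bilinearly over $\mathbb R[[s,t,\sigma,\tau]]$. For a series $f(v)$, put
$$\mathcal N(f)=\prod_{c=1}^Lf(u_c).$$

The first proposition moves the problem to the variables $u$, where it can be treated one variable at a time.

**Proposition 4.1.** *For every $L$ and all partitions $\alpha,\beta$ of $n$,*
$$e_\alpha(u)\odot e_\beta(u)=\sum_{\lambda\vdash n,\ \lambda_1\le L}c^\lambda_{\alpha\beta}\,e_\lambda(u). \tag{7}$$
*Moreover, $\mathcal N(f)\odot\mathcal N(g)=\mathcal N(f\odot g)$ for all series $f,g$.*

Identity (7) gives a triangularity property, with no restriction on the parts.

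**Proposition 4.2.** *Let $\mu$ be the join of $\alpha$ and $\beta$ in the dominance order. Then $c^\mu_{\alpha\beta}>0$, and $c^\lambda_{\alpha\beta}=0$ unless $\lambda\trianglerighteq\mu$.*

Positivity comes from a substitution rule for the Laurent polynomial
$$K(v)=(sv+\tau)(\sigma+t/v).$$
From now on we identify $E_i$ with $e_i(u)$.

**Proposition 4.3.** *We have $e_k\big(K(u_1),\dots,K(u_L)\big)=\kappa_k$. Consequently, if $\omega=(\omega_m)$ is a summable nonnegative sequence and $F(z)=\prod_m(1+\omega_mz)$, then*
$$\mathcal N(F\circ K)=\sum_{\nu_1\le L}m_\nu(\omega)\,\kappa_\nu.$$

To use this rule, we must recognize a Hadamard product as a function of $K$. The next identity is Graf's addition formula [Wa, §11.3], written for formal series.

**Proposition 4.4.** *For integers $J$ and $d\ge0$,*
$$\big(v^Je^{sv+t/v}\big)\odot\big(v^{J+d}e^{\sigma v+\tau/v}\big)=v^J(sv+\tau)^d\,G_d\big(K(v)\big).$$

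For hooks we use a statement about arbitrary graphs. Given a finite simple graph $\Gamma$ with a variable $\xi_i$ at each vertex, let $\Psi_\Gamma$ be the homomorphism that sends $e_n$ to the generating polynomial of the independent sets of size $n$, as in [St98].

**Proposition 4.5.** *Let $a\ge2$ and $h\ge0$. Suppose that $\Gamma$ has $a+h$ vertices, of which $z$ are isolated, and let $\Gamma^\circ$ be obtained by deleting the isolated vertices. The coefficient of $\prod_i\xi_i$ in $\Psi_\Gamma(m_{(a,1^h)})$ is zero if $z>h$. Otherwise it equals*
$$\sum_O\binom{\operatorname{src}(O)-1}{h-z},$$
*where $O$ runs over the acyclic orientations of $\Gamma^\circ$ with exactly one sink, and $\operatorname{src}(O)$ is the number of sources.*

## 5. Proofs of Algebraic Framework

### 5.1 Proof of Proposition 4.1

Apply $\Phi$ to (1). This gives
$$\sum_{\lambda_1\le L}\Phi(m_\lambda)\,e_\lambda(u)=\prod_{c=1}^L\sum_je_j(x)e_j(y)\,u_c^j.$$
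The right side is the $\odot$-product, in the variables $u$, of the right sides of (1) for $x$ and for $y$. It therefore equals
$$\sum_{\alpha,\beta}m_\alpha(x)\,m_\beta(y)\ e_\alpha(u)\odot e_\beta(u).$$
Comparing coefficients of $m_\alpha(x)m_\beta(y)$ proves (7).

For the second claim, write $f=\sum f_jv^j$ and $g=\sum g_jv^j$. The coefficient of $u^\gamma$ on either side is $\prod_cf_{\gamma_c}g_{\gamma_c}$. ∎

### 5.2 Proof of Proposition 4.2

Take $L\ge n$. Then
$$e_\alpha\odot e_\beta=\sum_\gamma M_{\alpha\gamma}M_{\beta\gamma}\,m_\gamma.$$
By (2), the coefficient of $m_\gamma$ is positive exactly when $\gamma\trianglelefteq\alpha'$ and $\gamma\trianglelefteq\beta'$. Equivalently, $\gamma\trianglelefteq\mu'$.

Again by (2), $e_\lambda$ equals $m_{\lambda'}$ plus terms lower in dominance. So the $e_\lambda$ with $\lambda\trianglerighteq\mu$ form a basis of the span of the $m_\gamma$ with $\gamma\trianglelefteq\mu'$. Among them, only $e_\mu$ contains $m_{\mu'}$. Now (7) gives the vanishing statement and $c^\mu_{\alpha\beta}=M_{\alpha\mu'}M_{\beta\mu'}>0$. ∎

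### 5.3 Proof of Proposition 4.3

We have $v\,(1+wK(v))=q_0+q_1v+q_2v^2$, where
$$q_0=wt\tau,\qquad q_1=1+wst+w\sigma\tau,\qquad q_2=ws\sigma.$$
The matrix in Definition 3.1 has trace $q_1$ and determinant $w^2st\sigma\tau=q_0q_2$. Let $\rho_1,\rho_2$ be its eigenvalues, in an algebraic closure of the field generated by the parameters. Then
$$q_0+q_1v+q_2v^2=q_0\,(1+\rho_1v/q_0)(1+\rho_2v/q_0).$$
Taking the product over $v=u_1,\dots,u_L$ gives
$$E_L\prod_{c=1}^L\big(1+wK(u_c)\big)=\sum_{i,j=0}^Lq_0^{L-i-j}\rho_1^i\rho_2^j\,E_iE_j.$$
For $i>j$, the terms $(i,j)$ and $(j,i)$ add up to
$$q_0^{L-i-j}(q_0q_2)^j\big(\rho_1^{i-j}+\rho_2^{i-j}\big)E_iE_j=q_0^{L-i}q_2^j\,T_{i-j}\,E_iE_j.$$
The term $(i,i)$ is given by the same expression, because $T_0=1$. Comparison with (5) shows that
$$\prod_c\big(1+wK(u_c)\big)=\sum_k\kappa_kw^k.$$
This is the first claim. The second follows from (1), with $x$ specialized to $\omega$ and $u_c$ replaced by $K(u_c)$. The sum converges formally, since $K$ has degree $2$ in the parameters. ∎

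### 5.4 Proof of Proposition 4.4

For any $f$ and $g$, the series $(f\odot g)(v)$ is the constant term in $\zeta$ of $f(v\zeta)\,g(1/\zeta)$. In the present case this product is
$$v^J\zeta^{-d}\exp\!\big((sv+\tau)\,\zeta\big)\,\exp\!\big((\sigma+t/v)\,\zeta^{-1}\big).$$
Its constant term is
$$v^J\sum_{n\ge0}\frac{(sv+\tau)^{n+d}\,(\sigma+t/v)^n}{(n+d)!\,n!}=v^J(sv+\tau)^d\,G_d\big(K(v)\big).\qquad∎$$

### 5.5 Proof of Proposition 4.5

#### 5.5.1 Power sums

For a vertex set $S$, let $A(S)$ be the number of acyclic orientations of $\Gamma[S]$, and let $U(S)$ be the number with exactly one sink. We need the known fact that these are the coefficients of $\prod_{i\in S}\xi_i$ in $\Psi_\Gamma(h_{|S|})$ and $\Psi_\Gamma(p_{|S|})$, respectively; compare [GZ, St95, St98]. We recall the argument.

An independent set $I\subseteq S$ together with an acyclic orientation of $\Gamma[S\setminus I]$ is the same as an acyclic orientation of $\Gamma[S]$ with a chosen subset of its sources. Hence
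$$\sum_I(-1)^{|I|}A(S\setminus I)=0\qquad(S\ne\emptyset).$$
This is the recursion $\sum_j(-1)^je_jh_{n-j}=0$, and it identifies $A(S)$.

Next, take an acyclic orientation of $\Gamma[S]$ and a vertex $i\in S$. Let $R$ be the set of vertices from which $i$ can be reached. Then $i$ is the only sink of $\Gamma[R]$, and every edge between $R$ and $S\setminus R$ points out of $R$. This construction is reversible, so
$$|S|\,A(S)=\sum_{\emptyset\ne R\subseteq S}U(R)\,A(S\setminus R).$$
This is Newton's identity $nh_n=\sum_jp_jh_{n-j}$, and it identifies $U(S)$.

#### 5.5.2 The alternating sum

For $a\ge2$ and $h\ge1$ we have $p_ae_h=m_{(a,1^h)}+m_{(a+1,1^{h-1})}$. Therefore
$$m_{(a,1^h)}=\sum_{i=0}^h(-1)^{h-i}\,e_i\,p_{a+h-i}.$$
Let $V$ be the vertex set of $\Gamma$. The coefficient we want is
$$\sum_I(-1)^{h-|I|}\,U(V\setminus I), \tag{8}$$
summed over independent sets $I$ with $|I|\le h$.

The set $V\setminus I$ has at least two vertices. So $U(V\setminus I)=0$ unless $I$ contains all $z$ isolated vertices of $\Gamma$. This settles the case $z>h$.

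Otherwise let $I^\circ$ be the set of non-isolated vertices of $I$. Extend an orientation counted by $U(V\setminus I)$ by directing all edges away from $I^\circ$. Every vertex of $I^\circ$ has a neighbor, so no new sink appears. We obtain an acyclic orientation $O$ of $\Gamma^\circ$ with one sink, in which $I^\circ$ consists of sources.

Conversely, take such an $O$ and any set of its sources. This set is independent and does not contain the sink. Deleting it removes no outgoing edge of a remaining vertex, so the sink stays unique. Hence (8) equals
$$\sum_O\sum_{i=0}^{h-z}(-1)^{h-z-i}\binom{\operatorname{src}(O)}{i}=\sum_O\binom{\operatorname{src}(O)-1}{h-z}.\qquad∎$$

## 6. Proofs of Application to $\Phi$

### 6.1 Proof of Theorem 3.2

#### 6.1.1 The formula

Since $\sum_cu_c=E_1$ and $\sum_cu_c^{-1}=E_{L-1}/E_L$, we have
$$\mathcal N\big(v^Je^{sv+t/v}\big)=E_L^J\exp\!\big(sE_1+tE_{L-1}/E_L\big).$$
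The coefficient of $s^at^p$ in this series is $E_\alpha/(a!\,p!)$. Likewise, the coefficient of $\sigma^b\tau^r$ in $\mathcal N(v^{J+d}e^{\sigma v+\tau/v})$ is $E_\beta/(b!\,r!)$.

Propositions 4.1 and 4.4 now give
$$\frac{e_\alpha(u)\odot e_\beta(u)}{a!\,p!\,b!\,r!}=\big[s^at^p\sigma^b\tau^r\big]\ \mathcal N\Big(v^J(sv+\tau)^d\,G_d\big(K(v)\big)\Big).$$
The map $\mathcal N$ is multiplicative, with $\mathcal N(v)=E_L$ and $\mathcal N(sv+\tau)=\mathcal A$. By (3) and Proposition 4.3,
$$\mathcal N(G_d\circ K)=(d!)^{-L}\sum_{\nu_1\le L}b_\nu^{(d)}\kappa_\nu.$$
Together with (7), this proves (6) for $E_i=e_i(u)$. By algebraic independence, (6) is an identity in $\mathbb Q[E_1,\dots,E_{L-1},E_L^{\pm1}]$. Its right side has nonnegative coefficients by (4) and (5). Hence $c^\lambda_{\alpha\beta}\ge0$ for $\lambda_1\le L$.

#### 6.1.2 The support

The dominance condition is necessary by Proposition 4.2. To prove that it is sufficient, introduce the monomials
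$$X_i=(s\sigma)^iE_i,\qquad Y_i=s^i\tau^{L-i}E_i,\qquad Z_i=(t\tau)^{L-i}E_i/E_L\qquad(0\le i\le L).$$
The monomials of $\mathcal A$ are the $Y_i$. By (5), every monomial of $\kappa_k$ has the form $Z_iX_j(st)^m(\sigma\tau)^{m'}$. Each of $X_j$, $Z_i$, $st$ and $\sigma\tau$ occurs in some $\kappa_k$. To see this, take the terms of (5) with $i=L$, with $j=0$, and with $(i,j)=(L,0)$, respectively.

All the numbers $b^{(d)}_\nu$ are positive. So $c^\lambda_{\alpha\beta}>0$ if and only if $s^at^p\sigma^b\tau^rE_\lambda E_L^{-J}$ is a product of exactly $d$ factors of type $Y$ and any number of factors $X_i$, $Z_i$, $st$, $\sigma\tau$.

Order the types by $X<Y<Z$. Raising an index by one multiplies the part of the monomial in $s,t,\sigma,\tau$ by
$$s\sigma\ \text{ for }X,\qquad s/\tau\ \text{ for }Y,\qquad 1/(t\tau)\ \text{ for }Z.$$
Suppose that we raise the index of one factor by one, and lower by one the index of a factor of the same or an earlier type. The part in $s,t,\sigma,\tau$ is then divided by $1$, $\sigma\tau$, $st$ or $st\sigma\tau$. It can be restored by adding factors $st$ and $\sigma\tau$. Call this operation a *transfer*.

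Now let $c^\lambda_{\alpha\beta}>0$, and let $i,j$ be two parts of $\lambda$ with $1\le j\le i\le L-1$. Any factorization as above contains two factors with indices $i$ and $j$. There are two cases.

- If the factor with index $i$ has the same or the later type, one transfer changes the indices to $i+1$ and $j-1$.
- Otherwise, $i-j+1$ transfers raise the index $j$ to $i+1$ and lower the index $i$ to $j-1$.

In both cases the coefficient stays positive when the parts $i,j$ of $\lambda$ are replaced by $i+1,j-1$.

Finally, let $\mu$ be the join of $\alpha$ and $\beta$, and let $\lambda\trianglerighteq\mu$ with $\lambda_1\le L$. Then $\lambda$ is reached from $\mu$ by a sequence of such replacements [Mac, Chapter I, §1]. The intermediate partitions are dominated by $\lambda$, so their parts are at most $L$. Proposition 4.2 gives $c^\mu_{\alpha\beta}>0$, and therefore $c^\lambda_{\alpha\beta}>0$. ∎

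### 6.2 Proof of Corollary 3.3

Let $\lambda_1\le3$. By Proposition 4.2, $c^\lambda_{\alpha\beta}=0$ unless $\alpha,\beta\trianglelefteq\lambda$. In that case all parts of $\alpha$ and $\beta$ lie in $\{1,2,3\}$, and Theorem 3.2 with $L=3$ gives $c^\lambda_{\alpha\beta}>0$. This proves the case $k=2$.

For $k>2$ we have $\Phi_k=(\mathrm{id}\otimes\Phi_{k-1})\circ\Phi$, since the two sides agree on each $e_n$. Thus
$$\Phi_k(m_\lambda)=\sum_{\alpha,\beta\trianglelefteq\lambda}c^\lambda_{\alpha\beta}\,m_\alpha(x^{(1)})\,\Phi_{k-1}(m_\beta).$$
Every $\beta$ in this sum has at most three columns. By induction on $k$, all coefficients are nonnegative, and only partitions dominated by $\lambda$ occur. The terms with $\beta=\lambda$ show that every tuple of such partitions does occur. ∎

### 6.3 Proof of Theorem 3.4

If $a=1$, then $m_{(a,1^h)}=e_{h+1}$ and the claim is clear. Let $a\ge2$. It suffices to treat alphabets with a finite number $N$ of letters.

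On $P=\{1,\dots,N\}^k$, write $\mathbf i<\mathbf j$ if every coordinate of $\mathbf i$ is strictly smaller than the corresponding coordinate of $\mathbf j$. Let $\Psi$ be the homomorphism that sends $e_n$ to the generating polynomial of the $n$-element chains of $P$, in variables $\xi_{\mathbf i}$. Such a chain amounts to a $k$-tuple of $n$-element sets. So $\Phi_k$ is obtained from $\Psi$ by the substitution
$$\xi_{\mathbf i}=x^{(1)}_{i_1}\cdots x^{(k)}_{i_k}.$$
It is therefore enough to show that $\Psi(m_{(a,1^h)})$ has nonnegative coefficients.

Fix a monomial $\prod_{\mathbf i}\xi_{\mathbf i}^{\,n_{\mathbf i}}$ of degree $a+h$. Form a graph $\Gamma$ with $n_{\mathbf i}$ copies of each $\mathbf i\in P$. Join two distinct vertices unless the corresponding elements are strictly comparable. Replacing each $\xi_{\mathbf i}$ by the sum of the variables of its copies turns $\Psi$ into $\Psi_\Gamma$.

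Hence $\prod_{\mathbf i}n_{\mathbf i}!$ times the chosen coefficient equals the coefficient of the product of all variables in $\Psi_\Gamma(m_{(a,1^h)})$. This is nonnegative by Proposition 4.5. ∎
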